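# Lagrangian tetragons are stably interlinked exactly in stably tight contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Polterovich proved that a Lagrangian tetragon is interlinked, with a sharp time bound, under a non-exactness hypothesis. They asked whether this hypothesis can fail. We show that a tetragon in the symplectization of a contact manifold $\Sigma$ is stably interlinked if and only if $\Sigma\times\mathbb R^{2m}$ is tight for all $m$, and that the sharp bound then always holds. In an overtwisted manifold, both the hypothesis and the conclusion fail for every Legendrian. In a Liouville manifold, the sharp conclusion holds with no hypothesis.

## 1. Introduction

### 1.1. Setting

Contact manifolds are connected, cooriented and of dimension at least 3. They need not be compact. The letter $K$ always denotes a closed connected manifold, possibly a point. Signs are as in [EP].

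Let $\alpha$ be a contact form on $\Sigma$, with Reeb flow $\psi_t$. The symplectization is
$$S\Sigma=\{s\alpha_x: s>0\}\cong\Sigma\times\mathbb R_+,\qquad \lambda=s\alpha .$$
Let $L$ be a closed connected Legendrian such that $\psi_t(L)$ is defined and disjoint from $L$ for $0<t\le T$. For $0<R_0<R_1$ put
$$Q=[R_0,R_1]\times[0,T],\qquad \Phi:L\times Q\to S\Sigma,\quad \Phi(x,s,t)=(\psi_t(x),s).$$
We call $\Lambda=\Phi(L\times\partial Q)$ a *tetragon of $(\Sigma,L)$*, of *area* $A=(R_1-R_0)T$. The construction is due to Mohnke [Mo]. The four sides are the floor $\mathcal F$ $(s=R_0)$, the ceiling $\mathcal C$ $(s=R_1)$, the low wall $\mathcal L$ $(t=T)$ and the high wall $\mathcal H$ $(t=0)$.

A *tetragon in* an exact symplectic manifold $(W,d\lambda_W)$ is the image of such a $\Lambda$ under an open embedding $\nu$ of a neighbourhood of $\Phi(L\times Q)$, with $\nu^*\lambda_W-\lambda$ exact.

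Give $\Sigma\times T^*K$ the contact form $\alpha+p\,dq$. Rescaling $p$ shows that this contact manifold does not depend on $\alpha$, and that
$$S(\Sigma\times T^*K)=S\Sigma\times T^*K .$$
Under this identification, $\Lambda\times K$ is a tetragon of $(\Sigma\times T^*K,L\times K)$ of the same area.

A pair $(Y_0,Y_1)$ of disjoint compact sets *$\kappa$-interlinks* another such pair $(X_0,X_1)$ if every complete time-periodic Hamiltonian $G$ with
$$\Delta:=\min_{Y_1\times S^1}G-\max_{Y_0\times S^1}G>0$$
has a chord from $X_0$ to $X_1$ of time-length at most $\kappa/\Delta$. We add the word *autonomously* if this is required only of time-independent $G$. A tetragon is *$\kappa$-interlinked* if $(\mathcal L,\mathcal H)$ $\kappa$-interlinks $(\mathcal F,\mathcal C)$. It is *stably* $\kappa$-interlinked if $\Lambda\times\mathbb T^m$ is $\kappa$-interlinked for all $m\ge0$.

Define $pb_4^+(X_0,X_1,Y_0,Y_1)=\inf\max\{F,G\}$. The infimum is over *admissible* pairs, meaning compactly supported $F,G$ with
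$$F|_{X_0}\le0,\quad F|_{X_1}\ge1,\quad G|_{Y_0}\le0,\quad G|_{Y_1}\ge1 .$$
We write $pb(\Lambda)=pb_4^+(\mathcal F,\mathcal C,\mathcal L,\mathcal H)$.

### 1.2. Previous results

Entov and Polterovich [EP] call $(\Sigma,L)$ *exact* if a smoothing of $\Lambda$ is Lagrangian isotopic to an exact Lagrangian in $S\Sigma$. They call it *stably non-exact* if this happens for none of the $\Lambda\times\mathbb T^m$. Their main result [EP, Theorems 1.12 and 5.2, Corollary 5.3] says that non-exactness implies $pb(\Lambda)=1/A$, and that stable non-exactness implies stable $A$-interlinking.

They verify the hypothesis in symplectizations of Liouville fillable manifolds, in subcritical Weinstein manifolds and in cotangent bundles. They ask whether exact pairs exist [EP, Question 1.13], and they leave general Liouville manifolds open [EP, §5.2].

The closest later results known to me are the following.

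* Entov, Ganor and Membrez [EGM] related $pb_4^+$ to Lagrangian isotopies whose flux moves along a ray.
* Entov and Polterovich [EP2] and Ganor [Ga] obtained interlinking from Legendrian contact homology and from wrapped Floer homology, respectively.
* Closed exact Lagrangians in $S\Sigma$ are excluded for closed hypertight $\Sigma$ by Massot and Niederkrüger [MN]. Shelukhin [Sh, Proposition 8] also treats many prequantizations and certain aspherically fillable manifolds. These results give further non-exact pairs.
* Murphy [Mu] and Dimitroglou Rizell [DR] constructed closed exact Lagrangians in symplectizations of overtwisted manifolds. Their existence does not by itself give a Lagrangian isotopy to a tetragon. Whether a tight manifold can have one is [DR, Question 1.3].

These results give sufficient conditions for interlinking. We give a necessary and sufficient one.

### 1.3. New results

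Call $\Sigma$ **stably tight** if $(\Sigma\times T^*\mathbb R^m,\ \alpha+p\,dq)$ is tight for every $m\ge0$. Tight means not overtwisted in the sense of [BEM].

**Theorem A.** *The following are equivalent.*

1. *$\Sigma$ is stably tight.*
2. *For every $K$, the manifold $S\Sigma\times T^*K$ contains no closed exact Lagrangian.*
3. *For every $L$, every tetragon $\Lambda$ of $(\Sigma,L)$ and every $K$, we have $pb(\Lambda\times K)=1/A$. In particular, $\Lambda$ is stably $A$-interlinked, and the constant $A$ is optimal.*
4. *For some $L$ and some $\kappa<\infty$, some tetragon of $(\Sigma,L)$ is stably $\kappa$-interlinked.*
5. *For some $L$, the pair $(\Sigma,L)$ is stably non-exact.*

Thus the stable hypothesis of [EP] is necessary, is independent of the Legendrian, and is a tightness condition. The next theorem answers [EP, Question 1.13].

**Theorem B.** *If $\Sigma$ is overtwisted, then $(\Sigma,L)$ is exact for every closed connected Legendrian $L$, including those with tight complement. Every tetragon of $(\Sigma,L)$ has $pb(\Lambda)=0$, so it is not $\kappa$-interlinked for any $\kappa$, even autonomously.*

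To state the unstabilized criterion, let $Q'$ be an open rectangle slightly larger than $Q$. A positively oriented smooth simple closed curve $\gamma:S^1=\mathbb R/\mathbb Z\to Q'$ gives a smoothing $j_\gamma(x,\theta)=\nu\Phi(x,\gamma(\theta))$ of $\Lambda$. It satisfies $[j_\gamma^*\lambda_W]=\operatorname{area}(\gamma)[d\theta]$.

Call $\Lambda$ **collapsible** if there is a smooth path of Lagrangian embeddings $j_u:L\times S^1\to W$, $u\in[0,1]$, with
$$j_0=j_\gamma,\qquad [j_u^*\lambda_W]=a(u)[d\theta],\qquad a(1)=0 .$$
We call the path a *collapse*. By stopping at the first zero of $a$, we always assume that $a(u)>0$ for $u<1$.

**Theorem C (zero–one law).** *Let $\Lambda$ be a tetragon in an exact symplectic manifold whose Liouville flow is complete. Then $pb(\Lambda)=0$ if $\Lambda$ is collapsible, and $pb(\Lambda)=1/A$ otherwise.*

**Theorem D.** *Let $M$ be any Liouville manifold, that is, the completion of a compact Liouville domain. No tetragon in $M$ is collapsible. Every tetragon in $M$ has $pb(\Lambda)=1/A$ and is stably $A$-interlinked.*

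If $H^1(L;\mathbb R)=0$, every Lagrangian isotopy from $j_\gamma$ to an exact Lagrangian gives a collapse. For such $L$, Theorem D therefore also answers the isotopy question of [EP, §5.2], in the negative.

**Corollary E.** *Conditions 1–5 hold if every relatively compact open subset of some covering space of $\Sigma$ admits an open contact embedding into a Liouville fillable manifold. In particular, they hold for every closed universally tight contact 3-manifold.*

I do not know whether every tight contact manifold is stably tight.

## 2. Quoted results

Besides standard neighbourhood theorems and three-dimensional contact topology, we use the following.

**(Q1)** [EP, Theorem 1.11 and §4]. The pair $(Y_0,Y_1)$ autonomously $\kappa$-interlinks $(X_0,X_1)$ if and only if $pb_4^+(X_0,X_1,Y_0,Y_1)\ge1/\kappa$. If this inequality holds after multiplying the four sets by $S^1\subset T^*S^1$, then $(Y_0,Y_1)$ $\kappa$-interlinks $(X_0,X_1)$. Moreover,
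$$pb(\Lambda)=pb_4^+(\mathcal H,\mathcal L,\mathcal F,\mathcal C).$$

**(Q2)** (Gromov [Gr], Chekanov [Ch]). Let $M$ be a Liouville manifold and $J$ a compatible almost complex structure that is cylindrical at infinity. Every Hamiltonian displaceable closed Lagrangian in $M$ bounds a nonconstant $J$-holomorphic disc.

**(Q3)** (Gromov; see [EM]). On an open manifold, every nondegenerate 2-form is homotopic through nondegenerate forms to an exact symplectic form.

**(Q4)** (Borman–Eliashberg–Murphy [BEM, Theorems 1.1 and 1.2]). Let $S$ be a proper closed subset of a manifold $X$. "Relative to $S$" means fixed near $S$. "Formally homotopic" means homotopic through almost contact structures, which are cooriented hyperplane fields with conformal symplectic structures.

* An almost contact structure that is contact near $S$ is homotopic relative to $S$ to a contact structure with an overtwisted disc in $X\setminus S$.
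* Suppose $X\setminus S$ is connected. Two contact structures that are overtwisted on $X\setminus S$ and formally homotopic relative to $S$ are homotopic relative to $S$ through contact structures.

**(Q5)** (Huang [Hu]). A contact manifold containing an embedded plastikstufe is overtwisted. Explicitly, let $D$ be an overtwisted disc in a contact 3-manifold $(N,\beta)$, and let $Z$ be a closed manifold. If a neighbourhood of $D\times Z$ in $(N\times T^*Z,\beta+p\,dq)$ admits an open contact embedding into $X$, then $X$ is overtwisted. When $Z$ is a torus, this is also proved by Chiang and Niederkrüger-Eid [CN].

## 3. The zero–one law

We write $\lambda$ for $\lambda_W$, $\omega=d\lambda$, and $\ell_c$ for the Liouville flow, so that $\ell_c^*\lambda=e^c\lambda$.

The Legendrian neighbourhood theorem and the Reeb flow identify a neighbourhood of $\nu\Phi(L\times Q)$ with
$$\{|p|<r_0\}\times Q'\subset T^*L\times\mathbb R^2,\qquad \lambda=p\,dq+s\,dt+\text{an exact form}. \tag{1}$$
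Multiplying a compactly supported Hamiltonian on $Q'$ by a cutoff function of $|p|$, equal to 1 near 0, gives a Hamiltonian on $W$. Its flow acts on $L\times Q'$ by the identity on $L$ and the original flow on $Q'$.

In the definition of $pb_4^+$ we may assume that $F$ and $G$ equal $0$ or $1$ on *neighbourhoods* of the four sets. We call such pairs *normalized*. To see this, choose $v:\mathbb R\to[0,1]$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$, with $0\le v'\le1+\epsilon$. Then
$$\max\{v\circ F,v\circ G\}\le(1+\epsilon)^2\max\{F,G\}.$$

**Lemma 3.1.** *Collapsibility does not depend on $\gamma$. For tetragons of $(\Sigma,L)$, it does not depend on $\alpha,R_0,R_1,T$ either.*

*Proof.* Any two positively oriented simple closed curves in a rectangle are isotopic. This gives independence of $\gamma$ and, for fixed $\alpha$, of $R_0,R_1,T$. Join two contact forms by a line segment. By compactness, a sufficiently small $T$ is allowed for every form on the segment. The corresponding embeddings $j_\gamma$ form a smooth path with constant Liouville class. ∎

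We may therefore speak of a *collapsible pair* $(\Sigma,L)$. A collapsible pair is exact.

**Lemma 3.2.** *Let $j_u$ be a collapse, and assume the Liouville flow is complete. For $u<1$ put $c(u)=\log(a(0)/a(u))$. Then $\ell_{c(u)}\circ j_u=\varphi_u\circ j_0$ for a compactly supported Hamiltonian diffeomorphism $\varphi_u$.*

*Proof.* The embeddings $k_u=\ell_{c(u)}\circ j_u$ have constant Liouville class. Hence the covector field $-\omega(\partial_uk_u,\cdot)$ along $k_u$ restricts to an exact form on $L\times S^1$. Choose compactly supported functions $H_u$, smooth in $u$, whose full differentials along $k_u$ equal this covector field. Their Hamiltonian flow carries $k_0$ to $k_u$. ∎

### Proof of Theorem C

**Step 1: $pb(\Lambda)\le1/A$.** This argument is from [EP]. Take a compactly supported function equal to $s$ near $L\times Q$ in the model (1). It separates $\mathcal F$ from $\mathcal C$ with $\Delta=R_1-R_0$. Its shortest chord from $\mathcal H$ to $\mathcal L$ has length $T$. Now apply (Q1).

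**Step 2: if $pb(\Lambda)<1/A$, then $\Lambda$ is collapsible.** We use the deformation of [BEP, EP] and keep track of the Liouville class, as in [EGM].

Choose a normalized pair with $\max\{F,G\}<1/A$. The form $F\,dG$ is closed near $\Lambda$. It equals $dG$ near the ceiling and vanishes near the other three sides. Its periods are therefore $0$ on loops in $L$, and $-1$ on the positively oriented loop $\{x\}\times\partial Q$. For $\gamma\subset Q$ close to $\partial Q$, of area $a\le A$, we get
$$[j_\gamma^*(F\,dG)]=-[d\theta].$$

Put $\lambda_\tau=\lambda+\tau F\,dG$. If $\dim W=2k$, then
$$(d\lambda_\tau)^k=(1-\tau\{F,G\})\,\omega^k ,$$
so $d\lambda_\tau$ is symplectic for $0\le\tau\le a$. Moser's argument gives a compactly supported isotopy $\phi_\tau$ with $\phi_\tau^*\lambda_\tau-\lambda$ exact. The embeddings $\phi_\tau^{-1}\circ j_\gamma$ are Lagrangian, with Liouville class $(a-\tau)[d\theta]$. They form a collapse.

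**Step 3: if $\Lambda$ is collapsible, the invariant of every smoothing vanishes.** The scaling used here is related to Sikorav's example in [Ch2].

Divide $S^1$ into four consecutive closed arcs, labelled like the sides of $Q$. For an embedding $j:L\times S^1\to W$, let $P(j)$ be the invariant $pb_4^+$ of the four resulting pieces of its image.

Let $j_u$ be a collapse starting at $j_\gamma$. Extend it to a compactly supported smooth ambient isotopy, and use this isotopy to transport one admissible pair. By compactness of $[0,1]$, we get a bound $P(j_u)\le C$ independent of $u$.

The quantity $P$ is invariant under symplectomorphisms, and $P(\ell_c\circ j)=e^{-c}P(j)$. Lemma 3.2 gives
$$P(j_\gamma)=\frac{a(u)}{a(0)}P(j_u)\le C\,\frac{a(u)}{a(0)}\qquad(u<1).$$
Letting $u\to1$ shows that $P(j_\gamma)=0$. By Lemma 3.1, this holds for every $\gamma$.

**Step 4: restoring the corners.** Near each corner of $Q$, choose affine area-preserving coordinates $(x,y)$ and a small box $\{|x|\le r,\ |y|\le3r\}\subset Q'$ in which $\partial Q$ is the graph $y=|x|$. Choose a continuous function $f$, compactly supported in $(-r,r)$, such that
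$$|f|<r,\qquad \int f=0,\qquad |x|+f(x)\ \text{is smooth}.$$
Let $\gamma$ be obtained from $\partial Q$ by replacing each corner with the graph of $|x|+f$. Divide $\gamma$ into arcs at the four points $x=0$.

Approximate $f$ uniformly by smooth functions $f_i$, compactly supported in $(-r,r)$, with $|f_i|<r$ and $\int f_i=0$. The compactly supported primitive of $f_i$, with the appropriate sign, generates the shear $(x,y)\mapsto(x,y+f_i(x))$. Cut it off in $2r<|y|<3r$, do this at all four corners, and extend to $W$ using (1).

We obtain Hamiltonian diffeomorphisms $\varphi_i$ such that the sides of $\varphi_i(\Lambda)$ converge in the Hausdorff sense to the four pieces of $j_\gamma$. A normalized pair for $j_\gamma$ is then admissible for $\varphi_i(\Lambda)$ when $i$ is large. Since $pb(\varphi_i\Lambda)=pb(\Lambda)$, it follows that $pb(\Lambda)\le P(j_\gamma)$. By Step 3, $pb(\Lambda)=0$ when $\Lambda$ is collapsible. ∎

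## 4. Liouville manifolds: proof of Theorem D

Suppose that a tetragon in $M$ is collapsible. By Lemma 3.1, we may start the collapse $j_u$ at a circle $\gamma$ small enough to be displaceable inside $Q'$. Put $Z_u=j_u(L\times S^1)$.

By (1), $Z_0$ is displaceable. By Lemma 3.2, so is $\ell_{c(u)}(Z_u)$. Conjugation by the Liouville flow preserves the group of compactly supported Hamiltonian diffeomorphisms. Hence $Z_u$ is displaceable for every $u<1$.

Fix $J$ as in (Q2), and a Weinstein neighbourhood of $Z_1$ with projection $\pi$ to $Z_1$. Since $Z_1$ is exact, $\lambda-p\,dq$ is exact on this neighbourhood. Let $\chi$ be a cutoff function supported there and equal to 1 near $Z_1$.

For $u$ near 1, the Lagrangian $Z_u$ is the graph of a closed form $\sigma_u$, and $\sigma_u\to0$ as $u\to1$. The form
$$\lambda_u=\lambda-\chi\,\pi^*\sigma_u$$
is then exact on $Z_u$. Moreover,
$$d\lambda_u=\omega-d\chi\wedge\pi^*\sigma_u$$
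tames $J$ when $u$ is close enough to 1. By Stokes' theorem, $Z_u$ bounds no nonconstant $J$-holomorphic disc. This contradicts (Q2).

So no tetragon in a Liouville manifold is collapsible. Apply this and Theorem C to $\Lambda\times\mathbb T^m$ in the Liouville manifold $M\times T^*\mathbb T^m$. We get $pb(\Lambda\times\mathbb T^m)=1/A$ for all $m\ge0$, and (Q1) finishes the proof. ∎

## 5. Overtwisted manifolds

We first build a collapsible model, then move its collapse into $S\Sigma$. The following is a relative form of [BEM, Corollary 1.4].

**Lemma 5.1.** *Let $(X,\xi)$ be a contact manifold and let $S\subset C\subset U\subset X$. Assume that $U$ is open, that $C\ne X$ is compact, and that $S$ is a closed submanifold of codimension at least 2 whose complement is overtwisted. Let $\zeta$ be a contact structure on $U$, formally homotopic to $\xi|_U$ relative to $S$. Then a neighbourhood of $C$ in $(U,\zeta)$ has a contact embedding into $(X,\xi)$ that is the identity near $S$.*

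*Proof.* Let $\eta^u$ be the formal homotopy from $\xi$ to $\zeta$. Choose a compactly supported $\chi:U\to[0,1]$ equal to 1 near $C$. Put $\eta_x=\eta_x^{\chi(x)}$, and extend $\eta$ by $\xi$ to $X$.

Choose a connected, relatively compact open set $\Omega\ne C$ containing $\operatorname{supp}\chi$ and an overtwisted disc of $\xi$ disjoint from $S$. By (Q4), $\eta$ is homotopic relative to $C\cup(X\setminus\Omega)$ to a contact structure $\xi'$ that is overtwisted on $\Omega\setminus C$.

The structures $\xi$ and $\xi'$ are formally homotopic relative to $S\cup(X\setminus\Omega)$. Both are overtwisted on the connected set $\Omega\setminus S$. By (Q4) and Gray's theorem, there is a diffeomorphism that is the identity near $S$ and takes $\xi'$ to $\xi$. Since $\xi'=\zeta$ near $C$, this is the required embedding. ∎

### 5.1. A collapsible model

Fix a metric on $L$, let $n=\dim L\ge1$, and let $\delta>0$. Put
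$$P=\{|p|<\delta\}\subset T^*L,\qquad U=P\times(-\delta,\delta),\qquad \alpha_0=dz-p\,dq,\qquad \xi_0=\ker\alpha_0 .$$
Identify $L$ with $\{p=0,\ z=0\}$.

**Lemma 5.2.** *There is a contact structure $\xi_1$ on $U$, formally homotopic to $\xi_0$ relative to $L$, such that the pair $((U,\xi_1),L)$ is collapsible.*

*Proof.* Put $T=\delta/2$, $L'=L\times\{T\}$ and $Y=L\times[0,T]$.

*Reversing the Reeb direction.* The forms $\alpha_0$ and $-dz$ are nowhere vanishing sections of the bundle $T^*P\oplus\mathbb R$ over $P$. Its sphere bundle has fibre $S^{2n}$, and $P$ has the homotopy type of a complex of dimension $n<2n$. The two sections are therefore homotopic through nowhere vanishing sections.

Transport the symplectic structure of $\xi_0$ along this homotopy. This gives a nondegenerate 2-form on $\ker dz=TP$. By (Q3), it is homotopic to an exact symplectic form $d\mu$.

Let $w:(-\delta,\delta)\to\mathbb R$ be an increasing diffeomorphism, and set
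$$\alpha_-=\mu-dw .$$
This is a contact form on $U$, with complete Reeb field $-\partial_w$. The path $(\ker(u\mu-dw),d\mu)$, $u\in[0,1]$, completes a formal homotopy from $\xi_0$ to $\ker\alpha_-$.

*Inserting the two Legendrians.* Choose a relatively compact open neighbourhood $\Omega$ of $L\cup L'$ whose closure misses $\{z=T/2\}$. Cut off the formal homotopy as in the proof of Lemma 5.1. This gives an almost contact structure equal to $\xi_0$ near $L\cup L'$ and to $\ker\alpha_-$ near $U\setminus\Omega$. By (Q4), we obtain a contact structure $\xi_1$ such that:

* $\xi_1$ is formally homotopic to $\xi_0$ relative to $L\cup L'$;
* $\xi_1$ is overtwisted on $U\setminus(L\cup L')$;
* $\xi_1$ has a contact form $\alpha_1$ equal to $\alpha_-$ outside $\Omega$.

The Reeb field of $\alpha_1$ is complete, since it equals $-\partial_w$ outside a compact set. It crosses $\{z=T/2\}$ only downwards. Hence **it has no chord from $L$ to $L'$**.

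*Recovering a tetragon.* Apply Lemma 5.1 with $(X,\xi)=(U,\xi_1)$, $\zeta=\xi_0$, $S=L\cup L'$ and $C=Y$. We get a contact embedding $g$ of a neighbourhood of $Y$ in $(U,\xi_0)$ into $(U,\xi_1)$, fixing $L\cup L'$.

Extend the germ of $g_*\alpha_0$ along $g(Y)$ to a contact form $\alpha_2$ for $\xi_1$. For $0\le t\le T$, its time-$t$ Reeb flow takes $L$ to $g(L\times\{t\})$. So $\alpha_2$, $T$ and any $R_0<R_1$ define a tetragon $\Lambda$ whose high wall lies over $L$ and whose low wall lies over $L'$.

Define $H$ on the symplectization by $H(s\alpha_1)=s$. Its flow is complete and lifts the Reeb flow of $\alpha_1$, so it has no chord from $\mathcal H$ to $\mathcal L$. On the floor $H=R_0\,\alpha_2/\alpha_1$, and on the ceiling $H=R_1\,\alpha_2/\alpha_1$. For $R_1/R_0$ large, we therefore have $\min_{\mathcal C}H>\max_{\mathcal F}H$. By (Q1), $pb(\Lambda)=0$. By Theorem C, $\Lambda$ is collapsible. ∎

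### 5.2. Proof of Theorem B

By Theorem C and (Q1), it suffices to show that $(\Sigma,L)$ is collapsible. The difficulty is that $L$ may meet every overtwisted disc. We separate $L$ from a disc in an auxiliary manifold $N$ immersed in $\Sigma$. We then remove the double points by moving the sheets to different heights in $S\Sigma$.

**Step 1: the manifold $N$.** Fix $q_0\in L$. Contactomorphisms act transitively on $\Sigma$, so there is an overtwisted disc $D$ that misses $q_0$.

Identify a thin neighbourhood of $L$ with a neighbourhood of $\{|p|\le1,\ |z|\le1\}$ in $J^1L$. Choose a contact form $\alpha$ on $\Sigma$ equal to $dz-p\,dq$ near this set. If the neighbourhood is thin enough, there is a small open ball $B_1\subset L$ about $q_0$ such that $D$ misses
$$\Pi=\{q\in\overline B_1,\ |p|\le1,\ |z|\le1\}.$$
Choose a smaller open ball $B_0$, and a function $b:L\to[0,1]$ supported in $B_1$ and equal to 1 on $B_0$. Fix $\delta>0$ with $\delta(1+\max|db|)<1$. Define
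$$U=\{|p|<\delta,\ |z|<\delta\},\qquad \Theta=\{q\in B_0,\ |p|<\delta,\ \delta/2<z\le1\},$$
$$O=(\Sigma\setminus\Pi)\cup\Theta,\qquad E=U\cap\Theta .$$
The set $O$ is open and connected, and it contains $D$. The intersection $U\cap O$ is the disjoint union of the open sets $E$ and $U\setminus\Pi$.

Let $N$ be obtained from the disjoint union of $U$ and $O$ by identifying only the two copies of $E$. Since $E$ is both open and closed in $U\cap O$, the space $N$ is a Hausdorff manifold. It is connected, and it inherits a contact form $\alpha_N$ from $\alpha$. In $N$, the Legendrian $L\subset U$ is disjoint from $O$, because $L\cap E=\emptyset$. Hence $N\setminus L$ is overtwisted.

**Step 2: $(N,L)$ is collapsible.** Take the structure $\xi_1$ on $U$ from Lemma 5.2, together with a tetragon and a collapse. Let $C\subset U$ be a compact set containing the projections of $\Phi(L\times Q)$ and of the whole collapse.

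Lemma 5.1, with $S=L$, embeds a neighbourhood of $C$ in $(U,\xi_1)$ into $N$, fixing $L$. The lift of this embedding to the symplectizations preserves the Liouville forms. It takes the tetragon to a tetragon of $(N,L)$, for an extension of the pushed-forward contact form. It also takes the collapse to a collapse.

By Lemma 3.1, a tetragon of $(N,L)$ defined by $\alpha_N$ and $T=\delta/2$ has a collapse $j_u$. By compactness, there is $c>1$ such that every $j_u$ has image in $N\times(1/c,c)$.

**Step 3: separating the sheets.** Put $\epsilon=c^{-2}$ and $h=\epsilon+(1-\epsilon)b$, a positive function on $L$. Multiplication of 1-jets by $h$ is the diffeomorphism
$$m(q,p,z)=(q,\ hp+z\,dh,\ hz),\qquad m^*(dz-p\,dq)=h\,(dz-p\,dq).$$
By the choice of $\delta$, it maps $U$ into $\{|p|<1,\ |z|<1\}$. It is the identity over $B_0$, hence on $E$.

Define $\iota:N\to\Sigma$ to be $m$ on $U$ and the inclusion on $O$. Regard $h$ as a function on $N$, equal to $h(q)$ on $U$ and to 1 on $O$. Then $\iota^*\alpha=h\,\alpha_N$. Consequently
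$$\hat\iota:SN\to S\Sigma,\qquad \hat\iota(x,s)=(\iota(x),\ s/h(x)),$$
is a local diffeomorphism that preserves the Liouville forms.

We claim that $\hat\iota$ is injective on $N\times(1/c,c)$. The map $\iota$ is injective on each of $U$ and $O$. A double point therefore has the form $m(x)=y$, with $x\in U\setminus E$ and $y\in O\setminus E$.

Suppose that $q(x)\in\overline B_1$. Then $y\in\Pi\cap O=\Theta$, so $q(x)\in B_0$. It follows that $x=m(x)\in U\cap\Theta=E$, a contradiction. Hence $q(x)\notin\overline B_1$ and $h(x)=\epsilon$. For $s,s'\in(1/c,c)$ we now have
$$s/h(x)>c>s'=s'/h(y).$$
This proves the claim.

The maps $\hat\iota\circ j_u$ are therefore Lagrangian embeddings with the same Liouville classes as the $j_u$. The first of them is a smoothing of a tetragon of $(\Sigma,L)$, for a contact form equal to $m_*\alpha$ near $m(L\times[0,T])$. Thus $(\Sigma,L)$ is collapsible. ∎

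## 6. Exact Lagrangians force overtwistedness

It is well known that tight solid tori can have overtwisted covers; see for instance Gompf [Go]. We need the following instance.

**Lemma 6.1.** *Some open subset $V$ of the standard contact $\mathbb R^3$ has an overtwisted infinite cyclic cover $\pi:\widetilde V\to V$.*

*Proof.* Let $\Gamma\cup\Gamma'\subset S^3$ be a Whitehead link. After an ambient smooth isotopy, $\Gamma$ is the standard Legendrian unknot, with $tb(\Gamma)=-1$. The open solid torus $V=S^3\setminus\Gamma'$ misses a point, so it embeds in the standard $\mathbb R^3$.

In $\widetilde V\cong\mathbb R^3$, the lifts $\Gamma_i$ of $\Gamma$ form an infinite chain of unknots. They satisfy
$$\operatorname{lk}(\Gamma_0,\Gamma_1)=\operatorname{lk}(\Gamma_0,\Gamma_{-1})=\pm1,\qquad \operatorname{lk}(\Gamma_0,\Gamma_i)=0\quad(|i|\ge2).$$
Mirroring the link changes the sign. We start with the link for which the sign is $-1$.

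Project a Seifert surface of $\Gamma_0$ to $V$, and count its intersections with the Reeb push-off of $\Gamma$. This gives
$$-1=tb(\Gamma)=tb(\Gamma_0)+\sum_{i\ne0}\operatorname{lk}(\Gamma_0,\Gamma_i)=tb(\Gamma_0)-2 .$$
So $tb(\Gamma_0)=1$. Legendrian unknots in tight manifolds have $tb\le-1$ [El]. Hence $\widetilde V$ is overtwisted. ∎

**Proposition 6.2.** *If $S\Sigma$ contains a closed exact Lagrangian $Z$, then $\Sigma\times T^*\mathbb R^2$ is overtwisted.*

*Proof.* Let $\beta_0=dz+y\,dx$ on $\mathbb R^3$. The identity
$$\beta_0+s\alpha=s\,\bigl(\alpha+s^{-1}dz+s^{-1}y\,dx\bigr)$$
identifies $(\mathbb R^3\times S\Sigma,\ \ker(\beta_0+\lambda))$ with an open subset of $\Sigma\times T^*\mathbb R^2$. We will construct a plastikstufe in this subset.

We may assume that $Z$ is connected. Let $\phi:P\to S\Sigma$ be a Weinstein embedding of a small closed disc bundle $P\subset T^*Z$. Since $Z$ is exact,
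$$\phi^*\lambda=p\,dq+df$$
for some function $f$. Choose $b>0$ such that $\phi(P)\subset W_b:=\Sigma\times(e^{-b},e^b)$.

Take $\pi:\widetilde V\to V\subset\mathbb R^3$ from Lemma 6.1. Let $\tau:\widetilde V\to\mathbb R$ be a smooth function that increases by $2b$ under the generating deck transformation. Let $N$ be a relatively compact open neighbourhood of an overtwisted disc $D\subset\widetilde V$. For a constant $C>0$, put
$$\beta=Ce^{-\tau}\pi^*\beta_0 .$$
The Reeb field of $\beta$ scales as $1/C$. Fix $C$ so large that its flow $\rho_t$ is defined on $N$ for $|t|\le\max|f|$. Then
$$e_1:N\times P\to\widetilde V\times W_b,\qquad e_1(x,v)=(\rho_{-f(v)}(x),\ \phi(v)),$$
is an embedding, and
$$e_1^*(\beta+\lambda)=(\beta-df)+(p\,dq+df)=\beta+p\,dq .$$

Next define
$$e_2:\widetilde V\times W_b\to\mathbb R^3\times S\Sigma,\qquad e_2(x,\sigma,s)=\bigl(\pi(x),\ \sigma,\ se^{\tau(x)}/C\bigr).$$
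This is a local diffeomorphism, and
$$e_2^*(\beta_0+\lambda)=C^{-1}e^{\tau}(\beta+\lambda).$$
It is also injective. Indeed, suppose that $\pi(x)=\pi(x')$ and $se^{\tau(x)}=s'e^{\tau(x')}$. Then $\tau(x)-\tau(x')$ is an integer multiple of $2b$ of absolute value less than $2b$. Hence $x=x'$ and $s=s'$.

Thus $e_2\circ e_1$ is a contact embedding of a neighbourhood of $D\times Z$ in $(N\times T^*Z,\beta+p\,dq)$. Now apply (Q5). ∎

## 7. Proofs of Theorem A and Corollary E

### Proof of Theorem A

**1 ⇒ 2.** Suppose that $Z\subset S\Sigma\times T^*K$ is a closed exact Lagrangian. Embed $K$ in some $\mathbb R^r$ with codimension at least 2. Let $K'$ be the boundary of a tubular neighbourhood, with sphere bundle projection $\pi:K'\to K$. Set
$$Z'=\{(w,\ k,\ \eta\circ d\pi_k): k\in K',\ (w,\pi(k),\eta)\in Z\}\subset S\Sigma\times T^*K' .$$
This is a closed embedded submanifold of half dimension, and a sphere bundle over $Z$. The Liouville form on $Z'$ is the pullback of the Liouville form on $Z$. So $Z'$ is a closed exact Lagrangian in $S(\Sigma\times T^*K')$.

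By Proposition 6.2, $\Sigma\times T^*(K'\times\mathbb R^2)$ is overtwisted. But $K'\times\mathbb R^2$ is diffeomorphic to an open subset of $\mathbb R^{r+1}$. Hence $\Sigma\times T^*\mathbb R^{r+1}$ is overtwisted, contradicting 1.

**2 ⇒ 3.** No tetragon $\Lambda\times K$ is collapsible. Apply Theorem C and (Q1).

**3 ⇒ 4 and 2 ⇒ 5.** These are immediate, since every contact manifold contains a Legendrian unknot.

**5 ⇒ 4.** For a tetragon $\Lambda$ of the given pair, no $\Lambda\times\mathbb T^m$ is collapsible. Apply Theorem C and (Q1). This is the implication proved in [EP].

**4 ⇒ 1.** Suppose that $\Sigma\times T^*\mathbb R^m$ is overtwisted. Since $\mathbb R^m$ embeds as an open subset of $\mathbb T^m$, the manifold $\Sigma\times T^*\mathbb T^m$ is overtwisted too. By Theorem B, for every tetragon $\Lambda$ of every pair $(\Sigma,L)$, the tetragon $\Lambda\times\mathbb T^m$ is not $\kappa$-interlinked for any $\kappa$. This contradicts 4. ∎

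**Remark.** When $K=\mathbb T^m$, the passage to $K'$ is unnecessary, because $\mathbb T^m\times\mathbb R^2$ embeds as an open subset of $\mathbb R^{m+2}$. Hence tightness of $\Sigma\times T^*\mathbb R^2$ already gives autonomous $A$-interlinking, and tightness of $\Sigma\times T^*\mathbb R^3$ gives $A$-interlinking. If $L$ is a torus, for example if $\dim\Sigma=3$, then deducing stable interlinking from stable tightness uses only the toric case of (Q5).

### Proof of Corollary E

A Liouville fillable manifold satisfies condition 5 by [EP, Theorem 5.5], so it is stably tight.

Let $\widetilde\Sigma$ be a covering space as in the statement. An overtwisted disc in $\Sigma\times T^*\mathbb R^m$ would lift, together with a neighbourhood, to $\widetilde\Sigma\times T^*\mathbb R^m$. The lift would lie over a relatively compact open subset of $\widetilde\Sigma$. That subset embeds in a stably tight manifold, which is a contradiction. This proves the first assertion.

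Now let $\Sigma$ be a closed 3-manifold whose universal cover $\widetilde\Sigma$ is tight. By geometrization, the prime summands of $\Sigma$ have universal cover $S^3$, $\mathbb R^3$ or $S^2\times\mathbb R$. The manifold $\widetilde\Sigma$ is a connected sum of copies of these along a tree. Each compact subset of $\widetilde\Sigma$ therefore lies in the interior of a submanifold $X$ diffeomorphic to $S^3$ with finitely many open balls removed.

By Giroux's theory [Gi], we may make the boundary spheres of $X$ convex. Tightness forces their dividing sets to be connected. We may therefore arrange that they have the characteristic foliation of a standard round sphere, and cap them off with Darboux balls.

The resulting contact $S^3$ is tight. Indeed, the balls can be shrunk and moved off any overtwisted disc by a contact isotopy, which would produce an overtwisted disc in $X$. By Eliashberg's uniqueness theorem [El], this $S^3$ is the standard contact sphere. It is Liouville fillable, so the first assertion applies. ∎
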